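\documentclass[12pt]{amsart}
\usepackage{amssymb,slashed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\slashed D}
\newcommand{\dirac}{\slashed\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Removable singularities of Dirac-harmonic maps]{Removable singularities of Dirac-harmonic maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Jost, Li and Wang that isolated singularities of finite energy Dirac-harmonic maps from surfaces are removable. The map and the spinor are controlled together by one $L^4$ estimate on a cylinder. No small energy regularity theorem, holomorphic differential or choice of gauge is needed.
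\end{abstract}
\maketitle

\section{Introduction}

For a conformally invariant variational problem on a surface, finiteness of the energy just fails to give regularity by linear elliptic theory. Isolated singularities are the first place where this matters, since they arise whenever a bubble splits off. Sacks and Uhlenbeck \cite{SU} showed that they are removable for harmonic maps, and H\'elein \cite{He} later proved that all weakly harmonic maps from surfaces are smooth. Motivated by the supersymmetric sigma model, Chen, Jost, Li and Wang \cite{CJLW} coupled the map to a spinor field. Their main result, \cite[Theorem 4.7]{CJLW}, is the removability of isolated singularities for the resulting Dirac-harmonic maps.

Two routes to that theorem are known to us. The original one follows \cite{SU}. It passes through a small energy regularity theorem, pointwise bounds at the puncture, a holomorphic quadratic differential involving the spinor, comparison with a piecewise harmonic radial function, and boundary estimates for the Cauchy--Riemann operator. The second route deduces it from the smoothness of all weak solutions. This stronger result was obtained for spheres in \cite{CJLW2}, for hypersurfaces by Zhu \cite{Z}, and for all compact targets by Wang--Xu \cite{WX} and Chen--Jost--Wang--Zhu \cite{CJWZ}. The general case rests on Rivi\`ere's Coulomb gauge \cite{Ri} and compensated compactness. Di Fratta \cite{DF} has recently avoided these two tools for almost harmonic maps into spheres, and for systems whose potential has divergence in $L^q$, $q>1$. Neither hypothesis is available for a general target.

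\medskip
We now fix the setting. Let $(M,h)$ be a Riemannian surface with a spin structure, spinor bundle $\Sigma M$ and Dirac operator $\dirac$, and let $(N,g)$ be a compact Riemannian manifold without boundary. Given a map $\phi:M\to N$, the bundle $\Sigma M\otimes\phi^{-1}TN$ carries the product connection $\widetilde\nabla$ and the Dirac operator $\D=e_\alpha\cdot\widetilde\nabla_{e_\alpha}$. Here $e_1,e_2$ is an orthonormal frame, the dot is Clifford multiplication, and repeated indices are summed. The map $\phi$ and a section $\psi=\psi^i\otimes\partial_{y^i}$ of this bundle form a \emph{Dirac-harmonic map} if
\begin{equation}\label{DH}
\tau(\phi)=\mathcal R(\phi,\psi):=\tfrac12R^m_{lij}(\phi)\langle\psi^i,\nabla\phi^l\cdot\psi^j\rangle\,\partial_{y^m},
\qquad \D\psi=0,
\end{equation}
where $\tau$ is the tension field and $R^m_{lij}$ is the curvature tensor of $N$. The \emph{energy} of the pair on $U\subset M$ is
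\[
E(\phi,\psi,U)=\int_U\big(|d\phi|^2+|\psi|^4\big).
\]

Our aim is a direct proof that a smooth solution of \eqref{DH} with finite energy extends smoothly across a puncture. On a cylinder around the puncture we collect $d\phi$ and $\psi$ into one vector $w$, which satisfies $|\db w|\le CV|w|$ with $V\in L^2$. A Sobolev inequality for $\db$ controls $w$ in $L^4$, except for its means over circles. Those means are governed by the difference $H$ between the radial and the angular energy of $\phi$ on a circle. The key observation is that $H$ has small $L^1$ norm, because the energy is finite, while $H'$ is of order $|w|^4$. Hence
\[
\int H^2\le\|H\|_{L^1}\sup|H|
\]
is a small multiple of $\int|w|^4$ and can be absorbed. This gives the decay of both fields at once, with no previous estimate on either. The argument uses smoothness away from the puncture, so it does not reprove the regularity of weak solutions.

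Several ingredients are borrowed. Comparing radial with angular energy is the idea of \cite{SU}. Its forms on cylinders and as a Pohozaev identity are familiar from \cite{DT,Pa,LW}; see also \cite{Lu} for removable singularities of maps with a tension term and \cite{JLZ} for Dirac-harmonic maps. Absorbing a small $L^2$ coefficient in an $L^{4/3}$ estimate occurs in \cite{SU,CJLW}. Inverting $\db$ on the nonconstant Fourier modes of a cylinder is standard in Floer theory \cite{Sa}, and hole filling is due to Widman \cite{Wi}. What we have not found elsewhere is the absorption of $\int H^2$, which lets these devices close up in a single estimate. No result on harmonic or Dirac-harmonic maps is used in the proof.

In Section 2 we write the equations on a flat disk. In Section 3 we move them to a cylinder and estimate the means over circles (Lemma \ref{mean}). Section 4 contains the decay estimate (Proposition \ref{decay}) and the removable singularity theorem (Theorem \ref{main}).

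\section{Dirac-harmonic maps on a disk}

Let $(\phi,\psi)$ be a smooth solution of \eqref{DH} with finite energy on a punctured neighborhood of $p\in M$. Choose an isothermal coordinate $z=x+iy$, centered at $p$, on the unit disk $D$, so that $h=\lambda^2|dz|^2$ with $\lambda$ smooth and positive. Put $D^*=D\setminus\{0\}$.

The spinor bundles of $h$ and of the flat metric can be identified isometrically, matching Clifford multiplication by corresponding unit vectors, so that $\dirac_h(\lambda^{-1/2}\xi)=\lambda^{-3/2}\dirac_0\xi$ for every spinor $\xi$ \cite{Hi}. For $\psi_0=\lambda^{1/2}\psi$ this gives
\[
\D_h\psi=\lambda^{-3/2}\D_0\psi_0,\quad \tau_h(\phi)=\lambda^{-2}\tau_0(\phi),\quad
\mathcal R_h(\phi,\psi)=\lambda^{-2}\mathcal R_0(\phi,\psi_0),
\]
and the energy is unchanged. We may therefore assume that $D$ is flat.

Embed $N$ isometrically in $\R^K$, with second fundamental form $A$. Then $\phi$ takes values in $\R^K$, and $\psi=(\psi_1,\psi_2)$ in $\C^K\oplus\C^K$. In the usual representation of the Clifford algebra,
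\[
\dirac\psi=\big((\partial_x+i\partial_y)\psi_2,\ -(\partial_x-i\partial_y)\psi_1\big).
\]
We write $\db=\partial_x+i\partial_y$, omitting the customary factor $\frac12$, and set
\[
a=\phi_x-i\phi_y,\qquad \sigma=(\overline{\psi_1},\psi_2).
\]
Thus $|a|=|d\phi|$ and $|\sigma|=|\psi|$. From now on $C$ denotes constants depending only on $N\subset\R^K$, and $\top$ denotes the component tangent to $N$.

\begin{pro}\label{disk}
On $D^*$ we have
\begin{equation}\label{ineq}
|\db\sigma|\le C|a||\sigma|,\qquad |\db a|\le C(|a|+|\sigma|^2)|a|,\qquad
|(\Delta\phi)^\top|\le C|\sigma|^2|a|.
\end{equation}
Moreover, $Y=(\phi,a,\sigma)$ solves a system $\db Y=\mathcal F(Y)$ with $\mathcal F$ smooth.
\end{pro}

\begin{proof}
By the Gauss formula, \eqref{DH} reads
\[
\Delta\phi=A(\partial_\alpha\phi,\partial_\alpha\phi)+\mathcal R(\phi,\psi),\qquad
\dirac\psi=A(\partial_\alpha\phi,e_\alpha\cdot\psi).
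\]
Here $A$ is normal to $N$ and bounded, and $|\mathcal R|\le C|\psi|^2|d\phi|$. Since $\db a=\Delta\phi$ and $|\db\sigma|=|\dirac\psi|$, we obtain \eqref{ineq}. For the last assertion, note that $\db\phi=\bar a$, and extend $A$ and the curvature tensor of $N$ to smooth tensor fields on $\R^K$.
\end{proof}

\section{Geometric aspects: the equations on a cylinder}

Let $Z=\R\times S^1$, with coordinate $\zeta=t+i\theta$, measure $dt\,d\theta/2\pi$, and $\db=\partial_t+i\partial_\theta$. We write
\[
Z_T=(T,\infty)\times S^1,\qquad [v](t)=\frac1{2\pi}\int_0^{2\pi}v(t,\theta)\,d\theta.
\]
The map $z=e^{-2\zeta}$ is a double covering of $D^*$ by $Z_0$. We use the double covering because $z'=dz/d\zeta$ then has a single-valued square root. On $Z_0$ define
\begin{gather*}
\Phi=\phi\circ z,\qquad u=\Phi_t-i\Phi_\theta,\qquad s=\sqrt2\,e^{-\zeta}\,\sigma\circ z,\\
w=(u,s),\qquad V=|u|+|s|^2.
\end{gather*}
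Then $u=z'\,(a\circ z)$ and $|s|^2=|z'|\,|\sigma\circ z|^2$. The factors $z'$ and $e^{-\zeta}$ are holomorphic, so
\[
|\db u|=|z'|^2|\db a|,\qquad |\db s|=|z'|^{3/2}|\db\sigma|,\qquad \Delta\Phi=|z'|^2\Delta\phi,
\]
where the right-hand sides are evaluated at $z(\zeta)$. Hence \eqref{ineq} and the finiteness of the energy give
\begin{equation}\label{cyl}
|\db w|\le CV|w|,\qquad |(\Delta\Phi)^\top|\le C|s|^2|u|,\qquad V\in L^2(Z_0).
\end{equation}

\begin{lem}\label{mean}
The function $H=\big[|\Phi_t|^2-|\Phi_\theta|^2\big]$ satisfies
\begin{gather}
|H|\le[V^2],\qquad |H'|\le C\big[|w|^4\big],\label{H}\\
\big[|w|^4\big]\le C\big[|w-[w]|^4\big]+CH^2.\label{split}
\end{gather}
\end{lem}

\begin{proof}
The first bound is clear. Integration by parts in $\theta$ gives
\[
H'=2\big[\langle\Phi_t,\Phi_{tt}\rangle-\langle\Phi_\theta,\Phi_{t\theta}\rangle\big]
=2\big[\langle\Phi_t,\Delta\Phi\rangle\big].
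\]
As $\Phi_t$ is tangent to $N$, \eqref{cyl} yields $|H'|\le C\big[|s|^2|u|^2\big]\le C\big[|w|^4\big]$.

Next, $[\Phi_\theta]=0$, and $[s]=0$ because $s(t,\theta+\pi)=-s(t,\theta)$. Thus $[w]=([\Phi_t],0)$ and $\Phi_\theta=-\operatorname{Im}(u-[u])$. It follows that
\[
|[w]|^2\le\big[|\Phi_t|^2\big]=H+\big[|\Phi_\theta|^2\big]\le|H|+\big[|w-[w]|^2\big].
\]
Squaring this and using $|w|^4\le8|w-[w]|^4+8|[w]|^4$, we obtain \eqref{split}.
\end{proof}

\section{Analytic aspects: decay and removability}

We begin with a linear estimate. Its proof uses the Hardy--Littlewood inequality \cite[Chapter V, Theorem 1]{St}: convolution with $|t|^{-1/2}$ is bounded from $L^{4/3}(\R)$ to $L^4(\R)$.

\begin{lem}\label{sob}
Every smooth, compactly supported, vector-valued function $v$ on $Z$ satisfies
\[
\|v-[v]\|_{L^4(Z)}\le C\|\db v\|_{L^{4/3}(Z)}.
\]
\end{lem}

\begin{proof}
Let $f=\db v$. The Fourier coefficients in $\theta$ obey $v_n'-nv_n=f_n$. We integrate this equation from $-\infty$ if $n<0$ and from $+\infty$ if $n>0$. The result is
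\[
(v-[v])(t,\cdot)=\int_\R k_{t-r}*f(r,\cdot)\,dr,\qquad
k_t(\theta)=\begin{cases}\ \ \sum_{n<0}e^{n(t+i\theta)},&t>0,\\ -\sum_{n>0}e^{n(t+i\theta)},&t<0,\end{cases}
\]
where $*$ is convolution on $S^1$. By Parseval's identity,
\[
\|k_t\|_{L^2(S^1)}^2=\sum_{n\ge1}e^{-2n|t|}\le|t|^{-1}.
\]
Young's inequality on $S^1$ shows that the integral converges absolutely in $L^4(S^1)$, and that
\[
\|(v-[v])(t,\cdot)\|_{L^4(S^1)}\le\int_\R|t-r|^{-1/2}\|f(r,\cdot)\|_{L^{4/3}(S^1)}\,dr.
\]
The Hardy--Littlewood inequality completes the proof.
\end{proof}

The next proposition is the heart of the matter. Note that we do not know beforehand that $u$ lies in $L^4$ near infinity.

\begin{pro}\label{decay}
There are $T_0,\gamma,C_0>0$ such that
\[
G(T):=\int_{Z_T}|w|^4\le C_0e^{-\gamma T}\qquad\text{for all }T\ge T_0.
\]
\end{pro}

\begin{proof}
Let $\ve\in(0,1)$ be fixed below, and choose $T_0>0$ with $\|V\|_{L^2(Z_{T_0})}\le\ve$. For $T\ge T_0$ and $S>T+1$, take a smooth function $\eta(t)$ with $0\le\eta\le1$ and $|\eta'|\le2$ which vanishes outside $[T,S+1]$, is nondecreasing on $[T,T+1]$, and equals $1$ on $[T+1,S]$. Put
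\[
X=\int_Z\eta^4|w|^4<\infty.
\]

\smallskip\noindent\textbf{Step 1: the nonconstant modes.}
By Lemma \ref{sob} applied to $\eta w$, \eqref{cyl} and H\"older's inequality,
\begin{equation}\label{s1}
\|\eta(w-[w])\|_{L^4}\le C\|\eta'w\|_{L^{4/3}}+C\|V\eta w\|_{L^{4/3}}
\le C\|\eta'w\|_{L^{4/3}}+C\ve X^{1/4}.
\end{equation}

\smallskip\noindent\textbf{Step 2: the means.}
The function $\eta^4|H|$ is Lipschitz with compact support. We have $(\eta^4)'\ge0$ outside $[S,S+1]$, and $(\eta^4)'\ge-8$ everywhere. So \eqref{H} gives, for every $t$,
\[
(\eta^4|H|)(t)=-\int_t^\infty(\eta^4|H|)'
\le\int_\R\eta^4|H'|+8\int_S^{S+1}|H|\le CX+8\int_S^{S+1}|H|.
\]
Also $\int_T^\infty|H|\le\ve^2$ by \eqref{H}. Multiplying the two bounds,
\begin{equation}\label{s2}
\int_\R\eta^4H^2\le C\ve^2\Big(X+\int_S^{S+1}|H|\Big).
\end{equation}

\smallskip\noindent\textbf{Step 3: absorption.}
Multiply \eqref{split} by $\eta^4$, integrate in $t$, and insert \eqref{s1} and \eqref{s2}:
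\[
X\le C\|\eta'w\|_{L^{4/3}}^4+C\ve^2\Big(X+\int_S^{S+1}|H|\Big).
\]
Fix $\ve$ so that $C\ve^2\le\frac12$ here. With $B_T=[T,T+1]\times S^1$, we obtain
\[
X\le C\|w\|_{L^{4/3}(B_T)}^4+C\|w\|_{L^{4/3}(B_S)}^4+\int_S^{S+1}|H|.
\]
The last two terms tend to $0$ as $S\to\infty$, since $|w|\le V+V^{1/2}$, $|H|\le[V^2]$ and $V\in L^2(Z_0)$. Therefore
\[
G(T+1)\le C\|w\|_{L^{4/3}(B_T)}^4\le C\int_{B_T}|w|^4.
\]
In particular $G$ is finite, and the right-hand side equals $C\big(G(T)-G(T+1)\big)$. Hence $G(T+1)\le\frac C{C+1}G(T)$, and the proposition follows by iteration.
\end{proof}

What remains is subcritical and standard. We use the Sobolev embedding theorem and the interior $L^r$ regularity of $\db$ (see \cite[Appendix B]{MS}): if $f\in L^1_\loc$ and $\db f\in W^{k,r}_\loc$ in the sense of distributions, with $k\ge0$ and $1<r<\infty$, then $f\in W^{k+1,r}_\loc$.

\begin{lem}\label{sub}
Let $f\in L^2(D)$ be vector-valued and smooth on $D^*$. Suppose that $|\db f|\le b|f|$ on $D^*$, where $b\in L^q_\loc(D)$ and $2<q<\infty$. Then $f\in W^{1,q}_\loc(D)$.
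\end{lem}

\begin{proof}
The pointwise derivative $\db f$ lies in $L^1_\loc(D)$. It is also the distributional derivative on $D$, because cutting off a test function in the disk $D_\rho$ of radius $\rho$ produces an error $O(\rho^{-1}\|f\|_{L^1(D_\rho)})=O(\|f\|_{L^2(D_\rho)})$, which tends to $0$ with $\rho$.

If $f\in L^m_\loc$ with $2\le m<\infty$, then $f\in W^{1,r}_\loc$ with $\frac1r=\frac1m+\frac1q<1$. As long as $r\le2$, the Sobolev embedding allows us to lower $\frac1m$ by the fixed amount $\frac12(\frac12-\frac1q)$. Starting from $m=2$, we reach $r>2$ in finitely many steps. Then $f$ is locally bounded, so $\db f\in L^q_\loc$ and $f\in W^{1,q}_\loc$.
\end{proof}

\begin{thm}[Removable singularity theorem]\label{main}
Let $N$ be compact, $U\subset M$ open and $p\in U$. Every smooth Dirac-harmonic map $(\phi,\psi)$ on $U\setminus\{p\}$ with $E(\phi,\psi,U)<\infty$ extends to a smooth Dirac-harmonic map on $U$.
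\end{thm}

\begin{proof}
We keep the notation of Sections 2 and 3. Choose $q\in(2,4)$ so close to $2$ that $2(q-2)<\gamma q/4$. Since $|z'|=2e^{-2t}$, H\"older's inequality on the bands $B_{T_0+k}$ and Proposition \ref{decay} give
\[
\int_{|z|<e^{-2T_0}}|a|^q=\pi\int_{Z_{T_0}}|z'|^{2-q}|u|^q
\le C\sum_{k\ge0}e^{2(q-2)(T_0+k)}\,G(T_0+k)^{q/4}<\infty.
\]
Thus $a\in L^q_\loc(D)$. By \eqref{ineq}, Lemma \ref{sub} applies to $\sigma$ with $b=C|a|$. So $\sigma\in W^{1,q}_\loc(D)$, and $\sigma$ is locally bounded. The lemma now applies to $a$ with $b=C(|a|+|\sigma|^2)$, so $a\in W^{1,q}_\loc(D)$. In particular $d\phi$ is bounded near $0$, and $\phi$ extends to a locally Lipschitz map $D\to N$.

Hence $Y=(\phi,a,\sigma)$ lies in $W^{1,q}_\loc(D)$ and solves $\db Y=\mathcal F(Y)$ on $D$. Since $q>2$, composition with $\mathcal F$ preserves $W^{k,q}_\loc$ for every $k\ge1$. By induction $Y\in W^{k,q}_\loc(D)$ for all $k$, so $\phi$ and $\psi$ are smooth. The tangency of $\psi$ to $N$ and the equations \eqref{DH} hold at $0$ by continuity.
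\end{proof}

\begin{rem}
Compactness of $N$ is assumed in \cite[Proposition 4.2]{CJLW}, and the resulting bound on $A$ is used in the proof of Theorem 4.7 there. We have used compactness only to know that $N$ is closed in $\R^K$ and that $A$ is bounded, which also bounds the curvature. Theorem \ref{main} therefore holds for every submanifold with these two properties. Some such hypothesis is necessary. The identity map into $D^*$ with its complete hyperbolic metric, together with $\psi=0$, solves \eqref{DH} and has finite energy near $0$, but it has no extension.
\end{rem}

\end{document}
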